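\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{observation}{Observation}

\newcommand{\decprob}[3]{\begin{quote}\textsc{#1}\\ \emph{Input:} #2\\ \emph{Question:} #3\end{quote}}
\newcommand{\PP}[1]{\textsc{$P_{#1}$-Partition}}
\newcommand{\MinPP}[1]{\textsc{Min $P_{#1}$-Partition}}
\newcommand{\TPS}{\textsc{Two-Page Selection}}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}

\title{Partitioning Interval Graphs into Short Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An interval graph can be partitioned into a minimum number of paths in linear time. If each path may have at most $k$ vertices and $k$ is part of the input, then the problem is known to be NP-complete. We determine its complexity for every fixed~$k$: it is polynomial-time solvable for $k\le3$ and NP-complete for $k\ge4$. Hardness holds already for partitions into paths on exactly $k$ vertices. It extends to permutation graphs for every $k\ge4$ and to convex bipartite graphs for every $k\ge5$.
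\end{abstract}

\section{Introduction}
This article concerns two classical graph problems. In both, $k$ is a fixed positive integer and paths need not be induced.

\decprob{$P_k$-Partition}
{An undirected graph $G$.}
{Can the vertices of $G$ be partitioned into paths on exactly $k$ vertices?}

\decprob{Min $P_k$-Partition}
{An undirected graph $G$ and an integer $p$.}
{Can the vertices of $G$ be partitioned into at most $p$ paths, each on at most $k$ vertices?}

\noindent
The second problem is also called the \emph{$k$-path partition problem}. On $n$-vertex graphs with $k\mid n$, the first problem is its special case $p=n/k$. Matching algorithms solve both for $k\le2$, and both are NP-complete for every $k\ge3$~\cite{KH83}.

We aim to find the value of $k$ at which these problems become hard on interval graphs. The answer is four. Table~\ref{tab:overview} collects our results.

\begin{table}[t]
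\centering\small
\begin{tabular}{llccc}
\toprule
Graph class & Problem & $k=3$ & $k=4$ & $k\ge5$\\
\midrule
interval & \PP{k} & P~\cite{BBB17} & \textbf{NP-c} & \textbf{NP-c}\\
interval & \MinPP{k} & \textbf{P} & \textbf{NP-c} & \textbf{NP-c}\\
permutation & both & -- & \textbf{NP-c} & \textbf{NP-c}\\
convex bipartite & both & -- & -- & \textbf{NP-c}\\
\bottomrule
\end{tabular}
\caption{Complexity for fixed $k$. Bold entries are proved here, ``NP-c'' means NP-complete, and a dash marks a case that we do not treat.}
\label{tab:overview}
\end{table}

\paragraph{Motivation.}
Partitions into short paths were proposed as a model for broadcasting in networks~\cite{YCHH97}. A message is handed to one end of each path and forwarded along it, so $k$ limits the number of hops and $p$ limits the number of originators. Interval graphs describe stations whose ranges are segments of a line.

There is also a structural reason to look at interval graphs. The two extreme cases are easy on them: $k=2$ is a matching problem, and without any length bound a greedy algorithm finds an optimal partition~\cite{AR90}. Moreover, the hardness known for unbounded $k$ holds already on a subclass on which every fixed $k$ is tractable (see below). Thus it gives no indication of what happens for short paths.

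\paragraph{Related work.}
\MinPP{k} can be solved in polynomial time on trees~\cite{YCHH97}, threshold graphs~\cite{Ste00}, and bipartite permutation graphs~\cite{Ste03}. With $k$ as part of the input, Steiner showed NP-completeness on cographs~\cite{Ste00} and chordal bipartite graphs~\cite{Ste03}. Asdre and Nikolopoulos~\cite{AN07} extended this to convex bipartite graphs and to trivially perfect graphs, and so to interval graphs. Trivially perfect graphs are cographs, however, and on cographs every fixed $k$ admits a polynomial-time algorithm~\cite{Ste00}.

For every fixed $k\ge3$, \PP{k} is NP-complete on bipartite graphs of maximum degree three~\cite{MT07}. Further graph classes are studied by Korpelainen~\cite{Kor18} and by Duginov, Malyshev, and Mokeev~\cite{DMM25}; Manuel~\cite{Man18} gives a survey. Closest to our work, van Bevern et al.~\cite{BBB17} solve \PP{3} on interval graphs in quasilinear time and prove it NP-complete on chordal graphs. To our knowledge, the complexity on interval graphs was open for both problems and every fixed $k\ge4$, and also for \MinPP{3}.

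\paragraph{Our contributions.}
We settle all of these cases.

\begin{theorem}\label{thm:main}
On interval graphs, \PP{k} and \MinPP{k} are polynomial-time solvable for $k\le3$ and NP-complete for every fixed $k\ge4$.
\end{theorem}

\noindent
The main part is the hardness. Our reductions force certain long intervals to be inner vertices of their paths, so that each has to collect one small and one large piece of the graph. Distributing the small pieces is a matching problem on a line, and so is distributing the large ones. Each of the two matching problems can express a family of constraints that are drawn without crossings on one side of the line. Together they can express a planar formula.

The edges between long intervals play no role in the argument. This allows us to transfer the hardness to permutation graphs and convex bipartite graphs.

\paragraph{Preliminaries.}
We write $n$ for the number of vertices of a graph and call a partition into paths on exactly $k$ vertices a \emph{$P_k$-partition}. All problems considered belong to NP. Hardness of \PP{k} implies hardness of \MinPP{k}, so we prove hardness only for the former. Unless stated otherwise, intervals are closed. They may consist of a single point, and a family of intervals may contain several copies of the same interval. A \emph{clique of size $s$ at $x$} consists of $s$ copies of $[x,x]$. Two pairs of integers \emph{cross} if they can be written as $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$.

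\paragraph{Article outline.}
Section~\ref{sec:interval} treats interval graphs, with the algorithm preceding the reductions. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:three}, \ref{thm:four}, and~\ref{thm:five} of that section. Permutation graphs are the topic of Section~\ref{sec:perm} and convex bipartite graphs that of Section~\ref{sec:convex}.

\section{Interval graphs}\label{sec:interval}
An \emph{interval graph} is the intersection graph of a finite family of intervals. We identify a vertex $x$ with its interval $[\lft(x),\rgt(x)]$.

\subsection{\boldmath Min $P_3$-Partition on interval graphs}

\begin{theorem}\label{thm:three}
\MinPP{3} is solvable in $O(n^4)$ time on interval graphs.
\end{theorem}

\noindent
An interval representation can be computed in linear time~\cite{BL76}, and we may assume that its endpoints are the distinct integers $1,\dots,2n$. Following van Bevern et al.~\cite{BBB17}, we give each vertex two \emph{tokens}, which are copies of its interval. A \emph{bundle} is a set of three tokens with a common point. The regrouping of paths in the next proof is also taken from~\cite{BBB17}. The difference is that here some tokens may stay unused.

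\begin{lemma}\label{lem:bundles}
An interval graph can be partitioned into at most $n-\ell$ paths on at most three vertices if and only if there are $\ell$ pairwise disjoint bundles.
\end{lemma}

\begin{proof}
Such a partition has at least $\ell$ edges. In each path, choose a vertex that is incident with all its edges. For each edge, bundle one token of the chosen vertex with both tokens of the other end. These bundles are disjoint.

For the converse, fix points $t_1\le\dots\le t_\ell$ for which there are disjoint bundles $B_1,\dots,B_\ell$ such that the tokens of $B_h$ contain $t_h$. Let $s_h$ be the sum of the right endpoints in $B_h$, and choose the bundles so that $(s_1,\dots,s_\ell)$ is lexicographically minimal. Call a token \emph{$h$-free} if it is not in $B_1\cup\dots\cup B_h$. We have the following property.
\begin{quote}
$(*)$ If $B_h$ contains tokens of $x$ and $z$ with $\rgt(x)<\rgt(z)$, then $x$ has no $h$-free token.
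\end{quote}
Otherwise, exchange an $h$-free token of $x$ with a token of $z$ in $B_h$. If the former was in a bundle $B_g$, then $t_h\le t_g\le\rgt(x)<\rgt(z)$, so $t_g\in z$. The exchange is therefore valid. It decreases $s_h$ and leaves the earlier bundles unchanged, a contradiction.

For $h=0,\dots,\ell$, we build a partition into $n-h$ paths on at most three vertices with two properties:
\begin{itemize}
\item A vertex with two $h$-free tokens forms a path by itself.
\item A vertex $x$ with exactly one $h$-free token lies in a two-vertex path $xx'$, where $x'$ has no $h$-free token and $x\cap x'$ contains a point that is at most~$t_h$.
\end{itemize}
For $h=0$, take all one-vertex paths. Now let $h\ge1$. We first find vertices $y,z$ with tokens in $B_h$ such that $y$ forms a path by itself and has no $h$-free token, while $z$ has exactly one token in $B_h$.

If $B_h$ involves only two vertices, let $y$ be the one contributing two tokens. Otherwise, let $x,y,z$ be the three vertices, where $z$ ends last and $\lft(x)<\lft(y)$. By $(*)$, each of $x$ and $y$ has exactly one $(h-1)$-free token, so there are distinct paths $xx'$ and $yy'$. The interval $y'$ contains a point of $[\lft(y),t_h]\subseteq x$. Hence, we can replace these two paths by $x'xy'$ and $y$.

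In both cases, we attach $y$ to $z$, which is possible since both contain~$t_h$. The path of $z$ becomes $yz$ if $z$ still has an $h$-free token, and $yzz'$ otherwise. The number of paths drops by one and both properties hold.
\end{proof}

\noindent
To maximize the number of bundles, we split the instance at the position of the token that ends last. This is a standard device in scheduling; see Baptiste~\cite{Bap00}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A \emph{placement} assigns some of the tokens to integer points of their intervals. By Lemma~\ref{lem:bundles}, it suffices to maximize the number of placed tokens subject to every point receiving a multiple of three.

Let $x_1,\dots,x_{2n}$ be the tokens, sorted by nondecreasing right endpoint. For $0\le h\le 2n$, $0\le a\le b\le2n$, and $c\in\mathbb Z/3\mathbb Z$, consider placements that use only tokens $x_g$ with $g\le h$ and $a<\lft(x_g)\le b$, and only points up to~$b$. Let $F(h,a,b,c)$ be the maximum size of such a placement in which $b$ receives $c$ tokens modulo three and every other point receives a multiple of three. The value is $-\infty$ if there is none. In particular, $F(0,a,b,c)$ is $0$ for $c=0$ and $-\infty$ otherwise.

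If $\lft(x_h)\le a$ or $\lft(x_h)>b$, then $F(h,a,b,c)=F(h-1,a,b,c)$. Otherwise, we claim that $F(h,a,b,c)$ is the maximum of
\begin{align*}
&F(h-1,a,b,c),\\
&1+F(h-1,a,b,c-1) &&\text{if } b\in x_h,\\
&1+F(h-1,a,t,2)+F(h-1,t,b,c) &&\text{for integers } t\in x_h \text{ with } t<b.
\end{align*}
Each finite term is attained by a valid placement. Conversely, the first two terms cover the placements in which $x_h$ is unused or placed at~$b$. If no optimal placement is of this kind, take one with $x_h$ at a point $t<b$ that is as large as possible. A token $x_g$ with $g<h$ and $\lft(x_g)\le t$ cannot be placed to the right of $t$, since it could then trade places with~$x_h$. Hence, the placement decomposes as in the third term.

The table has $O(n^3)$ entries, each computed in $O(n)$ time. The minimum number of paths is $n-F(2n,0,2n,0)/3$.
\end{proof}

\subsection{Tools for the reductions}

Both reductions start from a version of planar satisfiability that is laid out along a line.

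\begin{definition}\label{def:layout}
A \emph{layout} consists of \emph{sites} $1,\dots,N$, a set of pairs of sites called \emph{arcs}, and a partition of the sites into \emph{classes}, such that the following hold.
\begin{enumerate}
\item Each class is designated either as a \emph{cell} or as a \emph{link}. A cell consists of consecutive sites. A link consists of two sites, called \emph{terminals}.
\item No two arcs cross, and no two links cross.
\item The two ends of an arc lie in different classes.
\item Every site lies in an arc. It is either the smaller end of all its arcs (it \emph{points right}) or the larger end of all its arcs (it \emph{points left}).
\end{enumerate}
The layout is \emph{inward} if the two terminals of every link point towards each other, and \emph{outward} if they always point away from each other. A \emph{selection} is a set of sites that meets every class and does not contain both ends of any arc.
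\end{definition}

\decprob{Two-Page Selection}{A layout.}{Does it have a selection?}

\noindent
One may picture the arcs above the line and the links below it. If a selection exists, then there is one with exactly one site in each class.

\begin{lemma}\label{lem:tps}
\TPS{} is NP-hard on inward layouts and on outward layouts.
\end{lemma}

\begin{proof}
Satisfiability is NP-hard for formulas with a planar variable--clause incidence graph in which every clause has two or three literals and every variable occurs twice with one sign and once with the other~\cite{DJPSY94}. Fix a plane embedding of the incidence graph. We may assume that it is connected, since layouts for its components can be placed side by side.

\emph{Classes and arcs.} We first ignore the order of the sites. Each variable gets a class consisting of its two literals, and each clause gets a class with one site per literal in it. The site for an occurrence of a literal $\lambda$ in a clause is joined by an arc to the site $\neg\lambda$ of the variable. Then a selection exists if and only if the formula is satisfiable. Classes and arcs correspond to the vertices and edges of the incidence graph.

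To \emph{subdivide} an edge, replace its arc $\{u,v\}$ by a new class $\{u',v'\}$ and the arcs $\{u,u'\}$ and $\{v',v\}$. A site of the new class can be added to a selection exactly if $u$ and $v$ are not both selected. Thus, subdividing does not change the answer.

Choose a spanning tree and subdivide each edge outside it. Designate the new classes as links and all other classes as cells. Split the vertex of each link into two leaves, one for each terminal. The result is a plane tree $T$, which we root at a clause. The two leaves of each link can be joined by curves that avoid each other and the rest of $T$. Hence, no two links cross in the left-to-right order of the leaves of $T$; this is the usual encoding of a plane graph with a spanning tree~\cite{Mul67}. Finally, subdivide every edge of $T$ and designate the new classes as cells. For a nonroot vertex $v$ of $T$, let $\hat v$ be the new vertex between $v$ and its parent.

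\emph{Ordering the vertices.} For a vertex $v$ of $T$ with children $c_1,\dots,c_d$ from left to right, recursively let $\sigma(v)$ be one of the two sequences
\[
v,\ \sigma(c_1),\dots,\sigma(c_d),\ \hat v
\qquad\text{and}\qquad
\hat v,\ \sigma(c_1),\dots,\sigma(c_d),\ v,
\]
where $\hat v$ is omitted for the root. Place the vertices on a line according to the sequence of the root. Whatever choices are made, the leaves keep their order, so no two links cross. No two edges of the subdivided tree cross, because each $\hat c_i$ is at an end of $\sigma(c_i)$. All edges at $v$ lead to the right in the first form and to the left in the second.

For a terminal, choose the form that gives the desired direction, inward or outward. For a clause, choose either form. A variable $v$ has three edges, leading to $\hat v$, $\hat c_1$, and $\hat c_2$. The one of intermediate length leads to $\hat c_2$ in the first form and to $\hat c_1$ in the second. We can therefore choose the form so that the two edges belonging to the same literal are consecutive in the order by length.

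\emph{Ordering the sites.} Draw the edges as semicircles above the line. At each vertex, they arrive in some order from left to right, and the edges belonging to the same site are consecutive in it. Replace the vertex by its sites in this order. No crossing arises, and each cell is consecutive. Only literals can have more than one arc, and all arcs at a variable lead in the same direction. Thus, we obtain a layout of the required kind.
\end{proof}

\noindent
Next, we describe how families of intervals express counting constraints.

\begin{definition}
A \emph{window system} is a finite set $\LL$ of intervals of positive length, called \emph{windows}, with a function $r\colon\LL\to\{0,1,2,\dots\}$. Any two windows are disjoint or nested, and one window, the \emph{root}, contains all others. The \emph{children} of a window $W$ are the maximal windows properly contained in it. We require
\[
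\mu(W):=r(W)-\sum_{W'\text{ child of }W}r(W')\ \ge\ 0 .
\]
The \emph{long intervals} of $\LL$ are $\mu(W)$ copies of each window $W$.
\end{definition}

\noindent
Exactly $r(W)$ long intervals of $\LL$ are contained in a window $W\in\LL$.

\begin{lemma}\label{lem:hall}
Let $X$ be a multiset of points in the root of a window system, as many as there are long intervals. If every window $W$ contains at least $r(W)$ points of $X$, then there is a bijection from the long intervals to $X$ such that every interval contains its image.
\end{lemma}

\begin{proof}
Assign points greedily, treating children before parents. When $W$ is treated, exactly $r(W)-\mu(W)$ of its points are taken, so at least $\mu(W)$ are left.
\end{proof}

\noindent
Each reduction uses two window systems $\LL_1$ and $\LL_2$. A point of a window $I$ is \emph{private for $I$} if every window of the other system that contains this point contains all of~$I$. We call cliques of size $1$ \emph{small} and cliques of size $k-2$ \emph{large}. Every long interval receives a clique at one of its private points, called its \emph{filler}. The filler is large for the long intervals of $\LL_1$ and small for those of~$\LL_2$. All cliques are placed at distinct points.

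A long interval is contained in a window of the other system if and only if its filler is. This gives the following count.

\begin{observation}\label{obs:count}
The number of long intervals of both systems that are contained in a window $W$ is $r(W)+f(W)$. Here, $f(W)$ is the number of small fillers in $W$ if $W\in\LL_1$, and the number of large fillers in $W$ if $W\in\LL_2$.
\end{observation}

\noindent
We will have to keep fillers away from certain gadgets. Given a finite, possibly empty, set $\ZZ$ of disjoint intervals, let $W^+$ be the union of $W$ and all members of $\ZZ$ that meet $W$.

\begin{lemma}\label{lem:private}
Let $I$ be a window of one system that is contained in no member of $\ZZ$. Suppose that, for all windows $U,W$ of the other system, $U\cap W=\emptyset$ implies $U^+\cap W^+=\emptyset$, and $I\subseteq W^+$ implies $I\subseteq W$. Then there is a nonempty open interval of private points for $I$ that avoids all members of~$\ZZ$.
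\end{lemma}

\begin{proof}
Among the windows of the other system that do not contain $I$, consider the maximal ones. Take $W^+$ for each of them, together with the members of $\ZZ$ that meet none of them. These finitely many closed intervals are disjoint, and none contains~$I$. As $I$ is connected, they leave a nonempty open subinterval of $I$ uncovered. Its points are as required.
\end{proof}

\noindent
In our applications, all windows and members of $\ZZ$ have integer endpoints of size $O(N)$. So the fillers can be placed in polynomial time.

\subsection{\boldmath $P_4$-Partition on interval graphs}

\begin{theorem}\label{thm:four}
\PP{4} is NP-complete on interval graphs.
\end{theorem}

\noindent
We represent a site by a \emph{bowtie}, that is, two triangles sharing a vertex. Removing one of its outer vertices leaves a graph that contains a~$P_4$. Removing its center leaves two edges, and each of them needs a further long interval. The first case will correspond to a selected site.

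\begin{construction}\label{con:four}
Take an inward layout. For each link $\{i,j\}$ with $i<j$, insert a new site $i^*$ directly after $i$ and a new site $j^*$ directly before $j$. Add the arcs $\{i,i^*\}$ and $\{j^*,j\}$, which we call \emph{switches}. The arcs still do not cross. Since the layout is inward, every site still points in only one direction. Renumber the sites as $1,\dots,N$.

The cells and the switches are called \emph{groups}. They partition the sites into sets of consecutive sites. Let $w(K):=|K|-1$ for a group $K$, and let $R:=\sum_K w(K)$.

The bowtie of site $j$ consists of the \emph{center} $b_j:=[10j-2,10j+2]$ and two large cliques (of size two) at $10j-1$ and $10j+1$. Both window systems have the root $[0,10N+10]$.
\begin{itemize}
\item In $\LL_1$, the root has $r=N$. Each arc $\{i,j\}$ with $i<j$ has the window $[10i+2,10j-2]$ with $r=j-i$.
\item In $\LL_2$, the root has $r=2R$. Each cell $K=\{p,\dots,q\}$ has the window $[10p-4,10q+4]$ with $r=2w(K)$. Each link $\{i,j\}$ with $i<j$ has the window $[10i^*-4,10j^*+4]$ with $r=2+2\sum_K w(K)$, where $K$ ranges over the groups strictly between $i^*$ and $j^*$.
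\end{itemize}
The graph $G$ is the intersection graph of the bowties, the long intervals, and the fillers, where all fillers are placed outside $b_1\cup\dots\cup b_N$. Let $S$ be the set of long intervals.
\end{construction}

\noindent
Let us check that this is well defined. In each system, the windows are nested or disjoint because neither arcs nor links cross and cells are consecutive. In $\LL_1$, the value $r$ of an arc counts the gaps between consecutive sites below it, which gives $\mu\ge0$. In $\LL_2$, associate with a cell window its cell, and with a link window all groups from one of its switches to the other, inclusive. The value $r$ is at most twice the total weight of these groups. Different children of a window have disjoint sets of groups, and if the parent is a link window, then these groups lie strictly between its switches. So again $\mu\ge0$.

To place the fillers, apply Lemma~\ref{lem:private} with $\ZZ=\{b_1,\dots,b_N\}$. No window is contained in a center. For $W\in\LL_2$ and for the roots, $W^+=W$. For the window $W$ of an arc $\{i,j\}$, we have $W^+=W\cup b_i\cup b_j$. Arcs with disjoint windows have no common end, as each site points in one direction, so their enlarged windows are disjoint. Finally, the endpoints of a window $I\in\LL_2$ lie in no center, so $I\subseteq W^+$ implies $I\subseteq W$.

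Theorem~\ref{thm:four} now follows from Lemma~\ref{lem:tps} and the next lemma.

\begin{lemma}\label{lem:four}
The graph $G$ of Construction~\ref{con:four} has a $P_4$-partition if and only if the given layout has a selection. This remains true if the edges inside $S$ are changed arbitrarily.
\end{lemma}

\begin{proof}
Take a selection with exactly one site per class. For each terminal $i$, also select $i^*$ if and only if $i$ is not selected. Then every group has exactly one selected site, no arc has two selected ends, and for each link $\{i,j\}$ exactly one of $i^*,j^*$ is selected.

For a selected site $j$, set aside one vertex at $10j-1$ as a \emph{small piece} and cover the rest of the bowtie by a~$P_4$. For an unselected site $j$, the two cliques are \emph{large pieces} and $b_j$ is a small piece. We regard $b_j$ as located at $10j+2$ if $j$ points right and at $10j-2$ otherwise.

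There are $N$ small pieces. The window of an arc $\{i,j\}$ contains the locations of the $j-i-1$ small pieces of the sites strictly between $i$ and $j$, and that of an unselected end. There are $2R$ large pieces, and every $W\in\LL_2$ contains exactly $r(W)$ of them. By Lemma~\ref{lem:hall}, we can assign the small pieces to the long intervals of $\LL_1$ and the large pieces to those of $\LL_2$. Each long interval forms a $P_4$ with its piece and its filler. This is a $P_4$-partition that uses no edge inside~$S$.

Conversely, consider a $P_4$-partition. The first and last edges of its paths form a perfect matching $M$. Call two edges of $M$ \emph{partners} if they belong to the same path. The components of $G-S$ of odd order are the $N$ bowties and the $2R$ small fillers, and $|S|=N+2R$. Hence, $M$ matches exactly one vertex of each odd component to $S$, and this uses up~$S$. Call a site $j$ \emph{open} if $b_j$ is matched to $S$, and \emph{closed} otherwise. We show in three steps that the closed sites of the original layout form a selection.

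\emph{Step 1: No arc has two closed ends.} Let $W$ be the window of an arc $\{i,j\}$ with $i<j$. By Observation~\ref{obs:count}, it contains $j-i+f(W)$ long intervals. They are matched into distinct odd components that meet $W$. Apart from the bowties of $i$ and $j$, there are only $j-i-1+f(W)$ such components. So one of these intervals is matched into the bowtie of $i$ or $j$. The only vertex of that bowtie that meets $W$ is its center, so $i$ or $j$ is open.

\emph{Step 2: Every cell has a closed site.} Call an edge of $M$ \emph{long} if it has an end in $S$. We say that it \emph{lies in} a window if that end is contained in the window. Call an edge of $M$ \emph{loose} if it is a large filler or one of the two cliques of an open site; note that all these cliques are edges of $M$. Every neighbor of a loose edge is in $S$ or is the center of an open site. Therefore, the partner of a loose edge is long. Call a long edge \emph{idle} if its partner is not loose.

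Let $\delta(K)$ be the number of closed sites in a group $K$, minus one. Then $K$ has $w(K)-\delta(K)$ open sites. There are $N+2R$ long edges and $N+2\sum_K(w(K)-\delta(K))$ loose edges. Hence,
\begin{equation}\label{eq:total}
\text{the number of idle edges is }\ 2\sum_K\delta(K).
\end{equation}
A window $W\in\LL_2$ contains every component of $G-S$ that it meets. So if a long edge lies in $W$, then both of its ends are contained in $W$, and so is any loose edge adjacent to it. Let $o(W)$ be the number of open sites whose bowtie is in $W$. There are $r(W)+f(W)$ long edges and $f(W)+2o(W)$ loose edges in $W$. Consequently,
\begin{equation}\label{eq:local}
\text{at least } r(W)-2o(W) \text{ idle edges lie in } W.
\end{equation}
For the window of a cell $K$, this bound is $2\delta(K)$. The cell windows are disjoint, so \eqref{eq:total} yields
\[
\sum_{K\text{ cell}}\delta(K)+\sum_{K\text{ switch}}\delta(K)\ \ge\ \sum_{K\text{ cell}}\max\{\delta(K),0\}.
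\]
Switches are arcs, so they have $\delta(K)\le0$ by Step~1. It follows that equality holds. Thus $\delta(K)\ge0$ for every cell, as claimed. We also learn that every switch has $\delta(K)=0$, that exactly $2\delta(K)$ idle edges lie in the window of each cell $K$, and that there are no further idle edges.

\emph{Step 3: Every link has a closed terminal.} Let $W$ be the window of a link $\{i,j\}$, and let $D$ be the sum of $\delta(K)$ over the groups strictly between $i^*$ and $j^*$. By Step~2, exactly $2D$ idle edges lie in $W$. If $i^*$ and $j^*$ were both closed, then \eqref{eq:local} would give at least $2+2D$ of them. So one of $i^*,j^*$ is open. Since each switch has exactly one closed site, $i$ or $j$ is closed.

None of the three steps makes an assumption about the edges inside~$S$.
\end{proof}

\subsection{\boldmath $P_k$-Partition on interval graphs for $k\ge5$}

\begin{theorem}\label{thm:five}
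For every fixed $k\ge5$, \PP{k} is NP-complete on interval graphs.
\end{theorem}

\noindent
We replace the parity argument by a count of components. Call cliques of sizes $2$ and $k-3$ \emph{medium}. As $k\ge5$, they are neither small nor large. An interval can now be completed to a $P_k$ in two ways: by a small and a large clique, or by two medium cliques. The second way will correspond to a selected site.

\begin{construction}\label{con:five}
Take an outward layout with sites $1,\dots,N$. Let $d_j:=1$ if site $j$ points right and $d_j:=-1$ otherwise. This time, the \emph{groups} are the cells and the single terminals. The \emph{span} of a group $K=\{p,\dots,q\}$ is $Z_K:=[10p-2,10q+2]$. For each site $j\in K$, create
\begin{itemize}
\item two medium cliques, of size $2$ at $10j$ and of size $k-3$ at $10j+d_j$;
\item small cliques $a_j$ at $10j-d_j$ and $a'_j$ at $10j+2d_j$;
\item the \emph{main interval} $b_j:=[10j-5,10j+5]\cap Z_K$;
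\item the \emph{helper} $h_j:=[10j,10q+4]$ if $d_j=1$, and $h_j:=[10p-4,10j]$ otherwise;
\item a large clique $L_j$ in $h_j$, at a point of its own strictly between $10q+3$ and $10q+4$ if $d_j=1$, and strictly between $10p-4$ and $10p-3$ otherwise.
\end{itemize}
Each group also gets \emph{reserve} cliques, which are large. A cell $\{p,\dots,q\}$ gets one at $10j+5$ for each $j$ with $p\le j<q$. A terminal $j$ gets one at $10j-2d_j$. Let $w(K)$ be the number of reserve cliques of $K$, and let $R:=\sum_K w(K)$.

Both window systems have the root $[0,10N+10]$.
\begin{itemize}
\item In $\LL_1$, the root has $r=N$. Each arc $\{i,j\}$ with $i<j$ has the window $[10i,10j]$ with $r=j-i$.
\item In $\LL_2$, the root has $r=R$. Each link $\{i,j\}$ with $i<j$ has the window $[10i+2,10j-2]$ with $r=1+\sum_K w(K)$, where $K$ ranges over the groups strictly between $i$ and $j$.
\end{itemize}
Add the long intervals and their fillers, placing the large fillers outside all spans. Let $G$ be the intersection graph of all these intervals, and let $S$ consist of the main intervals, the helpers, and the long intervals.
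\end{construction}

\noindent
The families $\LL_1$ and $\LL_2$ are window systems for the same reasons as before. In particular, two arc windows that are not nested are disjoint, because each site points in one direction. The summand $1$ of a link is covered by the weight of its terminals.

The small fillers can be placed by Lemma~\ref{lem:private} with $\ZZ=\emptyset$. For the large fillers, let $\ZZ$ be the set of spans. No window of $\LL_1$ is contained in a span, because the ends of an arc are in different groups. For the window $W$ of a link $\{i,j\}$, we have $W^+=[10i-2,10j+2]$, so disjoint windows stay disjoint. An arc whose window is contained in $W^+$ has neither $i$ nor $j$ as an end, because the layout is outward. So its window is contained in $W$, and Lemma~\ref{lem:private} applies.

Theorem~\ref{thm:five} follows from Lemma~\ref{lem:tps} and the next lemma.

\begin{lemma}\label{lem:five}
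The graph $G$ of Construction~\ref{con:five} has a $P_k$-partition if and only if the given layout has a selection. In every $P_k$-partition, each path consists of one vertex of $S$ and two entire components of $G-S$. Both statements remain true if the edges inside $S$ are changed arbitrarily.
\end{lemma}

\begin{proof}
Take a selection with exactly one site per class. We give two cliques to each interval in $S$.
\begin{itemize}
\item If $j$ is selected, then $b_j$ takes the medium cliques of $j$, and $h_j$ takes $a'_j$ and~$L_j$.
\item If $j$ is not selected, then $h_j$ takes the medium cliques of $j$, and $b_j$ takes $a_j$ and a reserve clique. For a terminal, there is only one choice. In a cell, we take the reserve clique at $10j+5$ if $j$ precedes the selected site of the cell, and the one at $10j-5$ otherwise.
\end{itemize}
Consider the cliques that are left, apart from the fillers. Each site has one small clique left, namely $a_j$ if it is selected and $a'_j$ if it is not. The window of an arc $\{i,j\}$ contains those of the sites strictly between $i$ and $j$ and that of an unselected end, so at least $j-i$ in total. Each group $K$ has $w(K)$ large cliques left, namely $L_j$ for each unselected site $j$, or the reserve clique in the case of a selected terminal. The window of a link contains those of the groups strictly between its terminals. As the layout is outward, it also contains the reserve clique of its selected terminal.

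By Lemma~\ref{lem:hall}, the $N$ remaining small cliques can be assigned to the long intervals of $\LL_1$, and the $R$ remaining large cliques to those of $\LL_2$. Each long interval also takes its filler. Now every vertex of $S$ contains the two cliques it takes, and their sizes sum to $k-1$. This gives a $P_k$-partition that uses no edge inside~$S$.

Conversely, consider a $P_k$-partition. We have $|S|=3N+R$. The components of $G-S$ are $2N+R$ small cliques, $2N+R$ large cliques, and $N$ pairs of medium cliques. So there are $2|S|$ components, and $G$ has $k|S|$ vertices. Every component has fewer than $k$ vertices. Therefore, each of the $|S|$ paths contains exactly one vertex of $S$ and meets at most two components. It follows that each path contains two entire components. We say that its vertex in $S$ \emph{takes} them. Their sizes sum to $k-1$, so they are one small and one large clique, or two medium cliques.

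Define two weights on the cliques:
\[
(\alpha,\beta):=
\begin{cases}
(1,0)&\text{for a small clique},\\
(\tfrac12,\tfrac12)&\text{for a medium clique},\\
(0,1)&\text{for a large clique}.
\end{cases}
\]
Every vertex of $S$ takes $\alpha$-weight one and $\beta$-weight one. Select site $j$ if $b_j$ takes medium cliques. These are then the medium cliques of $j$, as $b_j$ contains no others. We verify that this is a selection.

\emph{Cells.} The $|K|$ main intervals of a cell $K$ lie in $Z_K$. The only large cliques in $Z_K$ are the $|K|-1$ reserve cliques. So some site of $K$ is selected.

\emph{Arcs.} Let $W$ be the window of an arc $\{i,j\}$ with $i<j$. We first show that $h_s\subseteq W$ for $i\le s\le j$. By symmetry, assume that $s$ points right, so $s<j$. If $s$ and $j$ were in the same cell, then $i$ would lie to the left of this cell, and an arc at $s$ would end to the right of it. That arc would cross $\{i,j\}$. Hence, the group of $s$ ends before $j$, which gives $h_s\subseteq W$.

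Suppose that $i$ and $j$ are both selected. Then $b_i$ and $b_j$ take cliques in $W$. The main intervals of the sites strictly between them are contained in $W$. Together with the helpers and the long intervals counted in Observation~\ref{obs:count}, at least
\[
2(j-i+1)+(j-i)+f(W)=3(j-i)+2+f(W)
\]
vertices of $S$ take both their cliques in $W$. However, each site strictly between $i$ and $j$ has $\alpha$-weight three in $W$. Each of $i$ and $j$ has $\alpha$-weight two in $W$, since $a_i$ and $a_j$ lie outside. So the total $\alpha$-weight in $W$ is only $3(j-i)+1+f(W)$, a contradiction.

\emph{Links.} Let $W$ be the window of a link $\{i,j\}$, and let $K$ range over the groups strictly between $i$ and $j$. All intervals and cliques of such a group lie in $W$, and its $\beta$-weight is $2|K|+w(K)$. The only other cliques in $W$ are fillers and the reserve cliques of $i$ and $j$. The total $\beta$-weight in $W$ is therefore
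\[
2+\sum_K\bigl(2|K|+w(K)\bigr)+f(W).
\]
Suppose that neither terminal is selected. Then $b_i$ and $b_j$ take their reserve cliques, since they contain no other large clique. The main intervals and helpers of the groups $K$ and the $r(W)+f(W)$ long intervals in $W$ also take their $\beta$-weight in $W$. Altogether, this requires $\beta$-weight
\[
2+\sum_K 2|K|+1+\sum_K w(K)+f(W),
\]
which is one more than is available.

Again, no assumption about the edges inside $S$ was made.
\end{proof}

\section{Permutation graphs}\label{sec:perm}
A graph is a \emph{permutation graph} if there are two linear orders of its vertices that disagree exactly on the adjacent pairs. The \emph{containment graph} of a family of intervals joins two intervals if one is a subset of the other. Such a graph is a permutation graph~\cite{DM41}. To see this, sort the intervals once by nondecreasing left endpoint and once by nonincreasing right endpoint. In both lists, break ties in favor of the longer interval and then by a fixed order. The lists agree exactly on the nested pairs, so it remains to reverse one of them.

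\begin{theorem}\label{thm:perm}
For every fixed $k\ge4$, \PP{k} is NP-complete on permutation graphs.
\end{theorem}

\begin{proof}
For $k\ge5$, take the containment graph of the intervals in Construction~\ref{con:five}. All vertices outside $S$ are single points, so this graph differs from $G$ only inside~$S$. Lemma~\ref{lem:five} applies.

For $k=4$, modify the intervals of Construction~\ref{con:four} before taking the containment graph. Replace each center $b_j$ by the point $10j$. Replace the two cliques of its bowtie by two copies of $[10j-2,10j+1]$ and two copies of $[10j-1,10j+2]$. Replace each long interval $[10i+2,10j-2]$ of an arc by $[10i,10j]$.

The five intervals of a site still induce a bowtie. The interval $[10i,10j]$ is adjacent to $b_i$, to $b_j$, and to all bowtie vertices of the sites strictly between $i$ and $j$, but to no other bowtie vertex. Every other long interval contains or avoids each segment $[10j-2,10j+2]$. The fillers lie outside these segments, so their neighbors are unchanged. Hence, the new graph differs from $G$ only inside $S$, and Lemma~\ref{lem:four} applies.
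\end{proof}

\section{Convex bipartite graphs}\label{sec:convex}
A bipartite graph with parts $X$ and $Y$ is \emph{convex} if $X$ has a linear order in which the neighbors of each vertex of $Y$ are consecutive.

\begin{theorem}\label{thm:convex}
For every fixed $k\ge5$, \PP{k} is NP-complete on convex bipartite graphs.
\end{theorem}

\begin{proof}
Let $G$ be the graph of Construction~\ref{con:five}. From each component of $G-S$, say of size $s$, put $\lceil s/2\rceil$ vertices into $X$. Let $Y$ consist of all other vertices of $G$, and let $G'$ be obtained by keeping only the edges between $X$ and $Y$. Ordering $X$ by position on the line shows that $G'$ is convex.

A $P_k$-partition of $G'$ is also one of $G$. Conversely, by Lemma~\ref{lem:five}, each path in a $P_k$-partition of $G$ consists of a vertex $v\in S$ and two cliques contained in $v$. In $G'$, a clique of size $s$ has become a $K_{\lceil s/2\rceil,\lfloor s/2\rfloor}$. This graph has a Hamiltonian path starting in $X$, and $v$ is adjacent to its first vertex. Joining the two Hamiltonian paths through $v$ gives a path of $G'$ on the same $k$ vertices.
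\end{proof}

\section{Conclusion}
On interval graphs, the complexity of both path partition problems is now known for every fixed $k$. Several related questions remain. Are \PP{3} and \PP{4} polynomial-time solvable on convex bipartite graphs? Can the running time in Theorem~\ref{thm:three} be brought close to the quasilinear time known for \PP{3}? Finally, $P_4$ is the smallest tree that is not a star. Is it NP-complete to partition an interval graph into copies of $H$ for every fixed tree $H$ other than a star?

\end{document}
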